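# Compton Sum Rules for Arbitrary Spin in Gravity and Closed String Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grigoryan and Porrati extended the Gerasimov-Drell-Hearn-Weinberg sum rule to targets with degenerate partners and narrow resonances, and argued that massive string states account for the gyromagnetic ratio $g=1$ found in $N=8$ supergravity. We derive the form that their sum rule takes when gravity is dynamical. It is a matrix identity containing electric and magnetic transition dipoles, a universal graviton term and a subtraction constant. We then compute every term, and the entire tree-level helicity-odd forward amplitude, for all massive states of closed bosonic, heterotic and type II strings, with any unitary internal conformal field theory. The subtraction constant is in general nonzero. In $N=8$ supergravity the massive string states contribute nothing, so the earlier sum rule fails there, while the corrected one holds. We also show that every massive closed string state obeys a sum rule without subtraction at any momentum transfer $t<0$.

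## 1. Introduction, Summary and the $N=8$ Puzzle

Forward dispersion relations tie the static moments of a particle to the states that it can reach by absorbing light. The best known example is the Gerasimov-Drell-Hearn (GDH) sum rule [1], extended to any spin by Weinberg [2]. It forces $g=2$ at weak coupling unless other one-particle states intervene. Including such states, Grigoryan and Porrati [3] found, for a target of mass $m$, charge $e$ and spin $j$,

$$
\frac{e^2J_z}{4m^2}\Big[(g_j-2)^2-\big(j+\tfrac32\big)h^2_{j+1/2}+\big(j-\tfrac12\big)h^2_{j-1/2}\Big]=[K^\dagger,K]+\frac1\pi\int_0^\infty\frac{\Delta\sigma}{\omega}\,d\omega . \tag{1.1}
$$

Here $h_{j\pm1/2}$ are magnetic couplings to degenerate states of spin $j\pm1$, and $K$ describes transitions to narrow states of other masses. The integral contains the difference $\Delta\sigma$ of the continuum cross sections for the two photon helicities.

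The main application in Ref. [3] is to supergravity, where $e^2/m^2$ is of the order of Newton's constant $G$. Two steps of the derivation then need attention. Graviton exchange is as large as the terms that were kept, and the amplitude may not vanish at infinite energy. We compute both effects.

Let $\mathcal H$ be the space of all one-particle states at rest with mass $m>0$ and given charges. Amplitudes are matrices on $\mathcal H$. Let $f(\omega,\theta,\lambda)=\mathcal M/8\pi m$ be the amplitude for a photon of energy $\omega$, moving along $z$, to scatter by an angle $\theta$ while keeping its helicity $\lambda$. This amplitude has a graviton pole at $\theta=0$, but the following limit is finite:

$$
f_-(\omega^2)=\lim_{\theta\to0}\frac{f(\omega,\theta,+1)-f(\omega,\theta,-1)}{2\omega}. \tag{1.2}
$$

In terms of the electric and magnetic dipole matrices $\vec d$ and $\vec\mu$ on $\mathcal H$, define

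$$
\vec D=\vec d_\perp+\Big(\vec\mu-\frac em\vec J\Big)\times\hat z,\qquad D=\frac{D_x+iD_y}{\sqrt2}. \tag{1.3}
$$

Our first result is that, to lowest order in $e^2$ and $G$,

$$
[D,D^\dagger]=[K^\dagger,K]+\frac1\pi\int_0^\infty\frac{\Delta\sigma}{\omega}\,d\omega+C,\qquad C=8\pi GJ_z+4\pi f_-(\infty). \tag{1.4}
$$

Eq. (1.1) is the diagonal element of (1.4) in the special case $\vec d=0$, $C=0$.

Our main result determines $C$ in string theory. Any photon under which a perturbative closed string can be charged couples to $\cos\varphi$ times a left-moving worldsheet current plus $\sin\varphi$ times a right-moving one. Split the spin into its left- and right-moving parts, $J_z=J_z^L+J_z^R$. Let $\ell_n$ and $\tilde\ell_n$ be the helicities carried by the $n$-th left- and right-moving bosonic oscillators. Then, on the sphere, for every massive closed string state,

$$
\boxed{\;f_-(\omega^2)=-2G\cos^2\!\varphi\Big[J^R_z+\sum_{n\ge1}\frac{\omega^2\,\tilde\ell_n}{\omega^2-\omega_n^2}\Big]-2G\sin^2\!\varphi\Big[J^L_z+\sum_{n\ge1}\frac{\omega^2\,\ell_n}{\omega^2-\omega_n^2}\Big]\;} \tag{1.5}
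$$

where $\omega_n=2n/\alpha'm$. The sums are finite on each mass level. The derivation uses neither supersymmetry nor any assumption about high energy behavior. The terms in (1.4) are

$$
\begin{aligned}
[D,D^\dagger]&=8\pi G\,\big(\cos^2\!\varphi\,J_z^L+\sin^2\!\varphi\,J^R_z\big),\\
[K^\dagger,K]&=8\pi G\sum_{n\ge1}\big(\cos^2\!\varphi\,\tilde\ell_n+\sin^2\!\varphi\,\ell_n\big),\\
C&=8\pi G\Big[\cos^2\!\varphi\Big(J^L_z-\sum_n\tilde\ell_n\Big)+\sin^2\!\varphi\Big(J^R_z-\sum_n\ell_n\Big)\Big].
\end{aligned} \tag{1.6}
$$

We do not treat string loops or Ramond-Ramond photons.

Several ingredients are known. The GDH rule was read as a commutator of dipole operators in current algebra [4], and the possibility of a subtraction was raised in Ref. [5]; see Ref. [6] for a review. The graviton graph is the one responsible for the helicity asymmetry in light deflection by a rotating body [7]. One-loop gravitational corrections to the sum rule for spin 1/2 were studied in Refs. [8], and dipole moments of closed strings in Refs. [9]. To our knowledge, the amplitude (1.5) and the constant $C$ have not been obtained before.

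### 1.1 Resolution of the Puzzle in $N=8$ Supergravity

In spontaneously broken $N=8$ supergravity [10], the massive fermions have $g=1$ and graviphoton charge $e^2=16\pi Gm^2$. The left side of (1.1) is then $4\pi GJ_z$. Ref. [3] concluded that new massive states, such as those of the type II embedding [11], must supply an equal $[K^\dagger,K]$.

In that embedding the graviphoton has $\varphi=\pi/4$, and the supergravity states contain no bosonic oscillators. Eqs. (1.5) and (1.6) give

$$
[D,D^\dagger]=C=4\pi GJ_z,\qquad [K^\dagger,K]=0,\qquad f_-(\omega^2)=-GJ_z . \tag{1.7}
$$

The first equation agrees with $g=1$. However, each massive string level contributes zero. Thus (1.1) is false in this theory, and the entire discrepancy is $C$.

More generally, for a Kaluza-Klein photon $C$ equals $4\pi G$ times the helicity carried by worldsheet fermions. The mechanism proposed in Ref. [3] therefore does work for the Kaluza-Klein photon of the bosonic string.

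When supersymmetry is unbroken, the failure of (1.1) does not depend on the ultraviolet completion. Consider five-dimensional maximal supergravity on a circle, whose Kaluza-Klein modes have the same $g$ and $e/m$. The photon and the target each belong to a multiplet of 256 states, so there are $2^{16}$ two-particle states at fixed momenta. Their total five-momentum squares to $2m\omega\neq0$. The 32 supercharges therefore generate a nondegenerate Clifford algebra, whose irreducible module has dimension $2^{16}$.

By Schur's lemma, the cross section into any supersymmetric set of final states is the same for all these initial states. This remains true with an infrared cut on the final momenta. Hence $[K^\dagger,K]=0$ and $\Delta\sigma=0$ in every supersymmetric completion.

The string states do play a role away from the forward direction. In Section 5 we define a finite-$t$ version $\Sigma_N$ of $\frac t2\big([D,D^\dagger]-[K^\dagger,K]\big)$, including intermediate states up to $N$ levels above the target. We prove that $\Sigma_N=O(N^{\alpha't/2})$ for all massive closed string states and $t<0$. For the supergravity states,

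$$
\frac2t\,\Sigma_N=4\pi GJ_z\prod_{n=1}^N\Big(1+\frac{\alpha't}{4n}\Big)^2 . \tag{1.8}
$$

For every $t<0$ the tower cancels the $g=1$ term. The cancellation takes place at levels $\ln N\sim1/\alpha'|t|$, so it disappears at $t=0$.

Section 2 derives the low energy theorem and Section 3 the sum rule (1.4). Section 4 derives (1.5), and Section 5 treats $t<0$. Section 6 gives consequences for theories with $C=0$, including large-$N_c$ QCD.

## 2. Low Energy Compton Scattering: Dipoles and Gravitons

We assume that other states with the same charges are separated from $\mathcal H$ by a mass gap, and that the only singularities near $t=0$ are one-particle poles. Both conditions hold at tree level. Graphs with a massless $t$-channel exchange are gauge invariant by themselves, and we treat them separately.

### 2.1 The Dipole Term

Let $\eta^\mu=(1,0,0,1)$. We use light-front helicity states with $\eta\cdot p=m$. Between such states, the component $\eta\cdot\mathcal J$ of the current depends only on the transverse momentum transfer $q$:

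$$
\langle p'|\eta\cdot\mathcal J(0)|p\rangle=2mF(q),\qquad F(q)=e+iq\cdot(\vec D+\vec K)+O(q^2). \tag{2.1}
$$

The Hermitian operators $\vec D$ and $\vec K$ connect states of equal and of different mass, respectively. Appendix A shows that $\vec D$ is given by (1.3).

We apply Low's argument [12] in these variables. Take the target at rest, with photon momenta $k=\omega\eta+q$ and $k'=\omega'\eta+q'$. The final mass shell condition is $\omega'=\omega-(q-q')^2/2m$. Current conservation for the Compton tensor gives $q'^jq^iM^{ji}=\omega\omega'\,\eta_\nu\eta_\mu M^{\nu\mu}$. Separating the poles due to $\mathcal H$, we have

$$
q'^jq^iM^{ji}=\omega\omega'\left[\frac{4m^2F(-q')F(q)}{q^2-2m\omega}+\frac{4m^2F(q)F(-q')}{q'^2+2m\omega'}+R\right]. \tag{2.2}
$$

Here $F$ is restricted to $\mathcal H$, and $R$ is regular at small momenta.

At $q=q'=0$ the two pole terms cancel, so $R$ vanishes there for all $\omega$. The coefficient of $q^iq'^j$ in (2.2) then gives the forward tensor,

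$$
M^{ji}=-2e^2\delta^{ij}+2m\omega\,[D^i,D^j]+O(\omega^2). \tag{2.3}
$$

Contracting with $\vec\epsilon_\lambda=(1,i\lambda,0)/\sqrt2$ and its conjugate, we find that these graphs contribute $[D,D^\dagger]$ to $4\pi f_-(0)$.

### 2.2 The Graviton Term

Now let real photons scatter in the $xz$ plane, with final polarization $\vec\epsilon\,'=(\cos\theta,i\lambda,-\sin\theta)/\sqrt2$. Put $\tau=\tan(\theta/2)$ and define

$$
w=(1,\tau,i\lambda\tau,1)=\frac k\omega+\sqrt2\,\tau\,\epsilon=\frac{k'}{\omega'}-\sqrt2\,\tau\,\epsilon'^* . \tag{2.4}
$$

This complex vector is null and orthogonal to $k$ and $k'$.

A helicity-preserving photon pair enters through the product of a self-dual and an anti-self-dual field strength. That product is the Maxwell stress tensor,

$$
T_\gamma^{\mu\nu}=2\omega\omega'\cos^2(\theta/2)\,w^\mu w^\nu .
$$

No scalar or vector can be built linearly from $w^\mu w^\nu$ using $k$ and $k'$. Exchange of spin 0 or 1 therefore does not contribute. Graviton exchange gives

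$$
\mathcal M_G=\frac{8\pi G}{-t}\,T_\gamma^{\mu\nu}T_{\mu\nu}=\frac{4\pi G}{\tau^2}\,w_\mu w_\nu T^{\mu\nu}. \tag{2.5}
$$

The Poincaré generators fix the stress tensor of the target to first order in $\vec\Delta=\vec k-\vec k'$. For canonical spin states,

$$
T^{00}=2m^2,\qquad T^{0i}=m\Delta^i-im(\vec\Delta\times\vec J)^i,\qquad T^{ij}=0, \tag{2.6}
$$

up to $O(\Delta^2)$. Only $w^y$ depends on $\lambda$, and $\vec\Delta=-\omega\theta\,\hat x+O(\theta^2)$. The part of $w_\mu w_\nu T^{\mu\nu}$ that is odd in $\lambda$ is therefore

$$
-2i\lambda\tau\,T^{0y}+O(\theta^3)=-\lambda m\omega\theta^2J_z+O(\theta^3).
$$

The factor $\theta^2$ cancels the pole in (2.5), and the higher gravitational multipoles drop out. Thus $\mathcal M_G$ contributes $-2GJ_z$ to $f_-$ at all energies. The low energy theorem is

$$
4\pi f_-(0)=[D,D^\dagger]-8\pi GJ_z . \tag{2.7}
$$

## 3. Degenerate Targets of Any Spin: The Forward Sum Rule

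Let $\Pi_n$ project onto narrow states of mass $M_n$, with $\Pi_0$ projecting onto $\mathcal H$, and put $\omega_n=(M_n^2-m^2)/2m$. Current conservation and (2.1) give the collinear absorption amplitude,

$$
\langle n|\vec{\mathcal J}_\perp|i\rangle=2im\omega_n\langle n|\vec K|i\rangle .
$$

With $K=\vec\epsilon_+\cdot\vec K$, the cross section for $\lambda=+1$ is $\pi\omega_nK^\dagger\Pi_nK\,\delta(\omega-\omega_n)$. For $\lambda=-1$, $K$ and $K^\dagger$ are interchanged. (Ref. [3] normalizes $K$ with $\sqrt{m(m+\omega_n)}$ in place of $m$. This does not affect (1.7), where each level contributes zero.)

Crossing makes $f_-$ even in $\omega$. Suppose that it has the usual cut-plane analyticity and tends to a constant at infinity. Then

$$
4\pi f_-(\omega^2)=4\pi f_-(\infty)+\sum_{n\ne0}\frac{\omega_n^2\,\big(K^\dagger\Pi_nK-K\Pi_nK^\dagger\big)}{\omega_n^2-\omega^2}+\frac1\pi\int_0^\infty\frac{\Delta\sigma(\omega')\,\omega'\,d\omega'}{\omega'^2-\omega^2}. \tag{3.1}
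$$

The off-diagonal elements of $\Delta\sigma$ are defined by the absorptive part of the amplitude. We write $[K^\dagger,K]=\sum_{n\ne0}(K^\dagger\Pi_nK-K\Pi_nK^\dagger)$. Setting $\omega=0$ and using (2.7) proves (1.4).

To compare with Ref. [3], take $\vec d=0$ and one multiplet of each spin. Write

$$
\vec\mu-\frac em\vec J=\frac e{2m}\,\vec U,\qquad \vec U=(g_j-2)\vec J+\vec H,
$$

where $\vec H$ changes the spin by one unit. We normalize its matrix elements as

$$
\langle j+1,\sigma|H_z|j,\sigma\rangle=h_{j+1/2}\sqrt{\big[(j+1)^2-\sigma^2\big]/2}\,.
$$

Then $[D,D^\dagger]=-i(e/2m)^2(\vec U\times\vec U)_z$. By the Wigner-Eckart theorem, its diagonal element is the left side of (1.1).

There is also an off-diagonal element. Any vector operator obeys

$$
\vec J\times\vec H+\vec H\times\vec J=2i\vec H,\qquad [J^2,\vec H]=i(\vec H\times\vec J-\vec J\times\vec H).
$$

For the transition $j\to j+1$ these give $\vec J\times\vec H=i(j+2)\vec H$ and $\vec H\times\vec J=-ij\vec H$. Hence

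$$
\langle j+1,\sigma|[D,D^\dagger]|j,\sigma\rangle=\frac{e^2}{4m^2}\Big[(j+2)(g_{j+1}-2)-j(g_j-2)\Big]\langle j+1,\sigma|H_z|j,\sigma\rangle . \tag{3.2}
$$

This component of (1.4) is linear in $g-2$ and has no counterpart in (1.1).

## 4. Arbitrary Closed String Target: The Exact Amplitude

### 4.1 The Worldsheet Integral

Set $\alpha'=2$ and $\nu=m\omega$. A state $n$ levels above the target then appears at $\nu=n$.

A holomorphic $U(1)$ current in a unitary conformal field theory is a free field:

$$
P(z)=\sum_n\alpha^5_nz^{-n},\qquad[\alpha^5_n,\alpha^5_{-n}]=n .
$$

On a supersymmetric side of the string it has a free fermionic partner $\psi^5$. The label 5 is only a name, and no geometric circle is assumed. For $i=x,y$ we write

$$
X^i(z,\bar z)=i\sum_{n\ne0}\frac{\alpha^i_nz^{-n}+\tilde\alpha^i_n\bar z^{-n}}n,\qquad \mathcal S^i(z)=-i\psi^i\psi^5=\sum_n\mathcal S^i_nz^{-n}.
$$

The left-moving helicity is

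$$
J^L_z=\ell_\psi+\sum_{n\ge1}\ell_n,\qquad\ell_n=-\frac in\big(\alpha^x_{-n}\alpha^y_n-\alpha^y_{-n}\alpha^x_n\big),
$$

where $\ell_\psi$ is the zero mode of $-i\psi^x\psi^y$. In both the Neveu-Schwarz and Ramond sectors,

$$
[\mathcal S^j_n,\mathcal S^i_{-n}]=n\,\delta^{ij}-i\varepsilon^{ij}\ell_\psi . \tag{4.1}
$$

On a bosonic side, $\mathcal S^i$ and $\ell_\psi$ are absent.

By (2.4), gauge transformations bring the two polarizations to $\epsilon=w/\sqrt2\tau$ and $\epsilon'^*=-w/\sqrt2\tau$. We take $w$ as the light-cone direction. This is allowed because a complex rotation maps $w$ to $\eta$, and the amplitude is analytic and rotationally covariant. Null kinematics of this kind were used for shock waves in Ref. [13].

The transverse photon momenta are now $q=-\sqrt2\tau\omega\,\vec\epsilon$ and $q'=\sqrt2\tau\omega'\,\vec\epsilon\,'^*$, where $\vec\epsilon$ and $\vec\epsilon\,'$ are the vectors of Section 2. Both are $O(\theta)$, and

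$$
q^2=q'^2=0,\qquad q\cdot q'=\frac t2,\qquad i\varepsilon^{ij}q^iq'^j=\frac{\lambda t}2,\qquad q-q'=\vec\Delta+O(\theta^2). \tag{4.2}
$$

Since $w\cdot k=w\cdot k'=0$, the standard light-cone operator formalism [14] applies to arbitrary external states. For polarization $w$, the vertex operator reduces to $w\cdot p=m$ times

$$
V=\cos\varphi\,V_L+\sin\varphi\,V_R,\qquad V_L(q,z)=\big[P(z)+iq\cdot\mathcal S(z)\big]:\!e^{iq\cdot X(z,\bar z)}\!:\,, \tag{4.3}
$$

where $V_R$ is the mirror image of $V_L$. In the light-front basis the sphere amplitude is

$$
\mathcal M=\frac{8\pi Gm^2}{\tau^2}\,\mathcal I,\qquad\mathcal I=-\frac1\pi\int d^2z\;|z|^{-2\nu-2}\;\Pi_0\,V(-q',1)\,V(q,z)\,\Pi_0 . \tag{4.4}
$$

The operators are radially ordered, and $d^2z$ is the area element. We will find $\mathcal I\to1$ as $\theta\to0$, so the overall constant is the one fixed by the graviton pole (2.5).

By Wick's theorem, each matrix element of $V_LV_L$ is $|1-z|^{-t}$ times a finite sum of terms $z^a\bar z^b(1-z)^{-r}$, with integers $a,b$ and $r=0,1,2$. The products $V_LV_R$ and $V_RV_L$ have only $r=0$. The complex beta integral [15], defined by analytic continuation, gives

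$$
\begin{aligned}
I_r(a,b)&\equiv-\frac1\pi\int d^2z\,|z|^{-2\nu-2}|1-z|^{-t}\frac{z^a\bar z^b}{(1-z)^r}\\
&=-\frac{\Gamma(1-r-\frac t2)}{\Gamma(\frac t2)}\;\frac{\Gamma(a-\nu)}{\Gamma(a+1-r-\nu-\frac t2)}\;\frac{\Gamma(\nu-b+\frac t2)}{\Gamma(1+\nu-b)} .
\end{aligned} \tag{4.5}
$$

At fixed noninteger $\nu$ and small $t$,

$$
I_2(a+1,b)=\frac{\nu-a}{\nu-b}+O(t),\qquad I_1(a,b)=\frac1{\nu-b}+O(t),\qquad I_0(a,b)=O(t). \tag{4.6}
$$

### 4.2 The Forward Limit

We need $\mathcal I$ through order $\theta^2$. Consider first $V=V_L$. There are three kinds of terms.

*Terms with $r=0$.* These are $O(t)$, so we may set $q=q'=0$ in their coefficients. They are independent of $\lambda$ at this order.

*The contraction of the two currents.* It gives $z/(1-z)^2$ times $:\!e^{iq\cdot X(z)-iq'\cdot X(1)}\!:$. The leading term of the exponential yields $1+O(t)$, independently of $\lambda$. The linear term changes the level and vanishes on $\mathcal H$. The level-preserving part of the quadratic term is that of

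$$
-\tfrac12:\!\big[(q-q')\cdot X(1)\big]^2\!:+\sum_{n\ne0}\frac{q^iq'^j}{n^2}\Big[(z^n-1):\!\alpha^i_{-n}\alpha^j_n\!:+(\bar z^n-1):\!\tilde\alpha^i_{-n}\tilde\alpha^j_n\!:\Big]. \tag{4.7}
$$

By (4.2), the first term is independent of $\lambda$ at order $\theta^2$. So is the symmetric part of $q^iq'^j$, which equals $t\,\delta^{ij}/4$. By (4.6), integration replaces $z^n-1$ with $-n/\nu$, and $\bar z^n-1$ with $n/(\nu-n)$. Combining $n$ with $-n$, the antisymmetric part becomes

$$
\frac{\lambda t}2\sum_{n\ge1}\Big[-\frac{\ell_n}\nu+\frac{\nu\,\tilde\ell_n}{\nu^2-n^2}\Big]. \tag{4.8}
$$

*The term $q^iq'^j\mathcal S^j(1)\mathcal S^i(z)$.* It is already $O(\theta^2)$, so the normal-ordered exponential can be set to 1. On $\mathcal H$,

$$
\mathcal S^j(1)\mathcal S^i(z)=\sum_nz^n\mathcal S^j_n\mathcal S^i_{-n}=\frac{z\,\delta^{ij}}{(1-z)^2}-\frac{i\varepsilon^{ij}\ell_\psi}{1-z}+\text{Laurent polynomial}. \tag{4.9}
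$$

Here we used (4.1) and the fact that sufficiently high modes annihilate $\mathcal H$. By (4.6), the helicity-odd contribution is $-\lambda t\,\ell_\psi/2\nu$. It completes $\sum_n\ell_n$ in (4.8) to $J_z^L$.

It remains to return to canonical spin states. The change of basis is $1+O(\theta)$ and depends on $\lambda$, so it cannot be neglected in an amplitude of order $\theta^{-2}$. We deal with this by subtracting $\mathcal M_G$. In the light-front basis, Appendix A gives

$$
w_\mu w_\nu T^{\mu\nu}=2m^2\big[1+Q_{ij}\Delta^i\Delta^j+O(\theta^3)\big],
$$

with constant matrices $Q_{ij}$. There is no linear term, and the quadratic term is independent of $\lambda$.

Consequently $\mathcal M-\mathcal M_G$ has a finite forward limit, which is the same in both bases. Using $t/\tau^2\to-4\omega^2$, its helicity-odd part is

$$
-16\pi G\,\lambda\,\nu^2\Big[-\frac{J^L_z}\nu+\sum_{n\ge1}\frac{\nu\,\tilde\ell_n}{\nu^2-n^2}\Big].
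$$

We divide by $8\pi m\omega\lambda$ and restore the contribution $-2GJ_z$ of $\mathcal M_G$:

$$
f_-=-2G\Big[J_z^R+\sum_{n\ge1}\frac{\nu^2\,\tilde\ell_n}{\nu^2-n^2}\Big]. \tag{4.10}
$$

The product $V_RV_R$ gives the mirror expression. The mixed products have $r=0$ and do not contribute. This proves (1.5).

There are two checks. First, Appendix B obtains $[D,D^\dagger]$ and $[K^\dagger,K]$ from three-point couplings. They reproduce the value of (1.5) at $\omega=0$ and all its residues, as (2.7) and (3.1) require.

Second, for $\varphi=0$ the photon's polarization enters only the right-moving factor of the covariant amplitude. If the right-moving part of the target has no oscillators, that factor is invariant under reflection in the scattering plane. Then $f_-$ must vanish, whatever the value of $J_z^L$. Eq. (4.10) has this property because the graviton term cancels the dipole term, which confirms the sign and size of the graviton term in (2.7).

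## 5. Nonzero Momentum Transfer: A Sum Rule without Subtraction

Take $q=\xi\,\vec\epsilon_+$ and $q'=\xi'\,\vec\epsilon_-$, so that $t=2\xi\xi'$. Both vectors are null, so the matrix elements of $F(q)$ and $F(-q')$ are on-shell three-point amplitudes. Define, on $\mathcal H$,

$$
\Sigma_N=\sum_{n\le N}\Big[F(q)\,\Pi_nF(-q')-F(-q')\,\Pi_nF(q)\Big]. \tag{5.1}
$$

By (2.1), the coefficient of $\xi\xi'$ in $\Sigma_N$ is $[D,D^\dagger]-[K^\dagger,K]=C$ for all sufficiently large $N$.

Factorization of (4.4) gives $F(q)=\sqrt{8\pi G}\,V(q,1)$ between physical states. The function $8\pi G\,\mathcal I$ has residue $F(-q')\Pi_nF(q)$ at $\nu=n$, and residue $-F(q)\Pi_nF(-q')$ at $\nu=-n-t/2$. In terms of $x=\nu+t/4$, for large $N$,

$$
\Sigma_N=-8\pi G\oint_{|x|=N+\frac12+\frac t4}\frac{dx}{2\pi i}\;\mathcal I . \tag{5.2}
$$

Shifting the arguments of the gamma functions in (4.5) shows that $I_r$ is a rational function of degree $r-2$ in $x$, multiplied by

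$$
W(x)=\frac{\Gamma(1+\frac t4-x)\,\Gamma(1+\frac t4+x)}{\Gamma(1-\frac t4-x)\,\Gamma(1-\frac t4+x)} .
$$

Hence $\mathcal I=W(x)\,[A+O(1/x)]$, with $A$ independent of $x$. The term $AW(x)$ integrates to zero because $W$ is even. Stirling's formula and the reflection formula give $W=O(N^t)$ on the contour. Restoring $\alpha'$, we obtain

$$
\Sigma_N=O\big(N^{\alpha't/2}\big)\longrightarrow0\qquad(t<0). \tag{5.3}
$$

This is an electromagnetic analogue of the commutativity of gravitational shocks [13]. For two photons, the general criterion of Ref. [13] asks for a Regge intercept below 1, which the graviton trajectory violates at small $t$. Eq. (5.3) holds because the leading term is crossing even and drops out of the symmetric sum.

For the type II supergravity states, $\Sigma_N$ can be found in closed form. These states are annihilated by all positive modes of $X^i$, $P$ and $\mathcal S^i$. By (4.1), the matrix element of $V_LV_L$ is $|1-z|^{-t}$ times the sum of a constant, a multiple of $z/(1-z)^2$, and

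$$
-\frac t2\,J_z^L\;\frac{1+z}{2(1-z)} . \tag{5.4}
$$

The mixed products give only constants. The substitution $z\to1/z$ reverses $x$. Only (5.4) is odd under it, so only (5.4) contributes to (5.2), with equal residues at opposite values of $x$.

The residue at $\nu=n$ is the coefficient of $z^n\bar z^n$ in the matrix element. Write

$$
(1-z)^{-1-t/2}=\sum_{n\ge0}b_nz^n,\qquad b_n=\prod_{k=1}^n\Big(1+\frac t{2k}\Big),\qquad b_{-1}=0 .
$$

The coefficient of $z^n\bar z^n$ in $|1-z|^{-t}(1+z)/(1-z)$ is $(b_n+b_{n-1})(b_n-b_{n-1})$. The sum over $n\le N$ telescopes to $b_N^2$. Adding the right-movers and setting $\varphi=\pi/4$ gives (1.8).

## 6. Some Applications to Theories with $C=0$

Without gravity, an unsubtracted dispersion relation gives $C=0$. Ref. [3] observed that $g\neq2$ is then still possible at tree level. Imposing the sum rule on all targets shows that this requires *unbounded spin*.

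Suppose that all states with given charges are massive, have spin at most $j_{\max}$, and obey (1.4) at tree level with $C=0$. The operator $\mathcal D=D+K$ raises $J_z$ by one unit. For any state $\psi$ of definite mass, the sum rule reads

$$
\|\mathcal D^\dagger\psi\|^2=\|\mathcal D\psi\|^2 .
$$

If $J_z=j_{\max}$, the right side vanishes, and so does the left. All matrix elements of $\mathcal D$ from $J_z=j_{\max}-1$ to $J_z=j_{\max}$ are therefore zero, and $\mathcal D$ annihilates the states with $J_z=j_{\max}-1$. By induction $\mathcal D=0$. Every charged state then has $g=2$, and all one-photon transitions between different masses vanish. A Kaluza-Klein level of supergravity has bounded spin, and it escapes this conclusion because $C\ne0$.

If the degenerate magnetic couplings alone saturate the sum rule, the required tower can be found explicitly. Assume one multiplet of each spin, starting at $j_0>0$ with $g_{j_0}\ne2$, and put $\rho=(j_0+1)(g_{j_0}-2)$. The diagonal equations are

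$$
\big(j+\tfrac12\big)\big(j+\tfrac32\big)h^2_{j+1/2}-\big(j-\tfrac12\big)\big(j+\tfrac12\big)h^2_{j-1/2}=\big(j+\tfrac12\big)(g_j-2)^2 .
$$

They force every $h_{j+1/2}$ to be nonzero, but leave every $g_j$ free. The off-diagonal equation (3.2) fixes $g_{j+1}$ in terms of $g_j$, after which the diagonal equations telescope:

$$
g_j-2=\frac{\rho\,j_0}{j(j+1)},\qquad h^2_{j+1/2}=\frac{2\rho^2\big[(j+1)^2-j_0^2\big]}{(j+1)^2(2j+1)(2j+3)} . \tag{6.1}
$$

A single gyromagnetic ratio thus determines the whole tower. The solution is a unitary representation of the Euclidean group $E(3)$, with the anomalous magnetic moment acting as the translations.

For $j_0=1/2$, Eq. (6.1) contains the relation $(g_{1/2}-2)^2=2h_1^2$, which Ref. [3] applied to the $p\to\Delta^+$ transition at large $N_c$. It also gives $g_{3/2}-2=(g_{1/2}-2)/5$. The anomalous moments dominate in that limit, so $\mu_{\Delta^+}/\mu_p=3/5$. This agrees with the known prediction of the contracted spin-flavor algebra [16] and provides a check on (3.2).

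## Appendix A. The Light-Front Dipole Operator

Between canonical spin states, to first order in the momentum transfer,

$$
\langle\mathcal J^0\rangle=2m\,(e+i\vec\Delta\cdot\vec d\,),\qquad\langle\vec{\mathcal J}\rangle=e\vec\Delta-2im\,\vec\Delta\times\vec\mu .
$$

For transverse $\vec\Delta=q$, these expressions and (2.6) give

$$
\frac{\langle\eta\cdot\mathcal J\rangle}{2m}=e+iq\cdot(\vec d+\vec\mu\times\hat z),\qquad\frac{\eta_\mu\eta_\nu T^{\mu\nu}}{2m^2}=1+\frac im\,q\cdot(\vec J\times\hat z). \tag{A.1}
$$

A light-front state is obtained from rest by a Lorentz transformation that leaves $\eta$ fixed. To first order, this is a boost with velocity $q/m$ combined with a rotation by $q\times\hat z/m$. Passing to the light-front basis therefore multiplies both expressions in (A.1) by

$$
1-\frac im\,q\cdot(\vec J\times\hat z).
$$

The first expression then gives (1.3), which for spin 1/2 reduces to the relation of Brodsky and Drell [17]. In the second, the linear term cancels. Since the light-front matrix element depends only on $q$, it has the form used in Section 4.2.

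## Appendix B. The String Sum Rule from Three-Point Couplings

Take first $\varphi=0$. Expanding $F(q)=\sqrt{8\pi G}\,V_L(q,1)$ gives

$$
e=\sqrt{8\pi G}\,\alpha_0^5,\qquad D^i+K^i=\sqrt{8\pi G}\,\big(PX^i+\mathcal S^i\big)\big|_{z=1}.
$$

Only terms that respect level matching connect physical states. They are

$$
\frac{D^i}{\sqrt{8\pi G}}=\sum_{n\ne0}\frac in\,\alpha^5_{-n}\alpha^i_n+\mathcal S^i_0,\qquad \frac{K^i}{\sqrt{8\pi G}}=\sum_{n\ne0}\frac in\,\alpha^5_n\tilde\alpha^i_n . \tag{B.1}
$$

The first operator generates rotations of the left-moving oscillators in the $(i,5)$ plane. Its two components form an $SU(2)$ algebra with $J_z^L$, so

$$
[D,D^\dagger]=-i[D_x,D_y]=8\pi G\,J_z^L . \tag{B.2}
$$

It also follows that the eigenvalues of $D_x$ are integer multiples of $\sqrt{2\pi G}$, independently of the mass, the charge and the moduli.

Eq. (B.2) holds even for neutral states, whose magnetic moments vanish [9]. In that case the commutator comes entirely from the electric dipoles, which (1.1) omits.

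For the resonances, let $N_n^5$ be the occupation number of $\alpha^5_{-n}$, and let $\tilde N_n^\pm$ be those of $\vec\epsilon_\pm\cdot\tilde\alpha_{-n}$. Then $\tilde\ell_n=\tilde N^+_n-\tilde N^-_n$. For $n\geq1$, Eq. (B.1) gives

$$
\begin{aligned}
K^\dagger\Pi_nK-K\Pi_nK^\dagger&=8\pi G\,(N^5_n+1)\,\tilde\ell_n,\\
K^\dagger\Pi_{-n}K-K\Pi_{-n}K^\dagger&=-8\pi G\,N_n^5\,\tilde\ell_n .
\end{aligned} \tag{B.3}
$$

The levels $\pm n$ have the same $\omega_n^2$, and together they contribute $8\pi G\,\tilde\ell_n$.

For general $\varphi$, each operator in (B.1) commutes term by term with its mirror image, because the two involve different oscillators. The cross terms therefore cancel, and we obtain (1.6). Substituting in (2.7) and (3.1) reproduces (1.5).

## References

[1] S. B. Gerasimov, Sov. J. Nucl. Phys. 2 (1966) 430; S. D. Drell and A. C. Hearn, Phys. Rev. Lett. 16 (1966) 908.

[2] S. Weinberg, in *Lectures on Elementary Particles and Quantum Field Theory*, Vol. 1, MIT Press (1970).

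[3] H. R. Grigoryan and M. Porrati, "New Sum Rules from Low Energy Compton Scattering on Arbitrary Spin Target," arXiv:1204.1064.

[4] M. Hosoda and K. Yamamoto, Prog. Theor. Phys. 36 (1966) 425.

[5] H. D. I. Abarbanel and M. L. Goldberger, Phys. Rev. 165 (1968) 1594.

[6] R. Pantförder, arXiv:hep-ph/9805434.

[7] E. Guadagnini, arXiv:gr-qc/0207036; A. Barbieri and E. Guadagnini, arXiv:gr-qc/0504078.

[8] H. Goldberg, arXiv:hep-ph/9904318; H. R. Grigoryan, arXiv:1207.7095.

[9] J. G. Russo and L. Susskind, arXiv:hep-th/9405117; M. J. Duff, J. T. Liu and J. Rahmfeld, arXiv:hep-th/9612015; R. Marotta, M. Taronna and M. Verma, arXiv:2102.13180.

[10] E. Cremmer, J. Scherk and J. H. Schwarz, Phys. Lett. B 84 (1979) 83.

[11] R. Rohm, Nucl. Phys. B 237 (1984) 553.

[12] F. E. Low, Phys. Rev. 96 (1954) 1428.

[13] M. Koloğlu, P. Kravchuk, D. Simmons-Duffin and A. Zhiboedov, "Shocks, Superconvergence, and a Stringy Equivalence Principle," arXiv:1904.05905.

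[14] E. Del Giudice, P. Di Vecchia and S. Fubini, Ann. Phys. 70 (1972) 378; M. B. Green, J. H. Schwarz and E. Witten, *Superstring Theory*, Vol. 1, Cambridge University Press (1987), Chapters 2, 4 and 7.

[15] H. Kawai, D. C. Lewellen and S.-H. H. Tye, Nucl. Phys. B 269 (1986) 1.

[16] J.-L. Gervais and B. Sakita, Phys. Rev. Lett. 52 (1984) 87; R. Dashen and A. V. Manohar, Phys. Lett. B 315 (1993) 425.

[17] S. J. Brodsky and S. D. Drell, Phys. Rev. D 22 (1980) 2236.
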